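\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{{\mathbb F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{result}[theorem]{Result}
\newtheorem{remark}[theorem]{Remark}

\title{Maximum scattered subspaces of $V(3,q^5)$ for every $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a three-dimensional vector space over $\F_{q^5}$. An $\F_q$-subspace of $V$ is scattered if it contains no two vectors which are independent over $\F_q$ but dependent over $\F_{q^5}$. Such a subspace has dimension at most $7$. Bartoli, Csajb\'ok, Marino and Trombetti showed, with the aid of a computer, that this value is attained for infinitely many $q$ in characteristics $2$, $3$ and $5$.

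We give a short proof by hand which works for every prime power $q$, with one explicit formula for the subspace. It follows that the largest scattered subspaces of $V(r,q^5)$ have dimension $\lfloor 5r/2\rfloor$ for all $q$ and all $r\geq 2$.
\end{abstract}

\section{Introduction}

Let $q$ be a prime power and write $V(r,q^n)$ for a vector space of dimension $r$ over $\F_{q^n}$. The following notion comes from the work of Blokhuis and Lavrauw \cite{BL} on spreads.

\begin{definition}
An $\F_q$-subspace $U$ of $V(r,q^n)$ is \emph{scattered} if $\dim_q\big(U\cap\la {\bf u}\ra_{\F_{q^n}}\big)\leq 1$ for every vector ${\bf u}$. Equivalently, if ${\bf u}\in U\setminus\{{\bf 0}\}$, $\lambda\in\F_{q^n}$ and $\lambda{\bf u}\in U$, then $\lambda\in\F_q$.
\end{definition}

In the terminology of \cite{BCMT} these are the $(1,1)_q$-evasive subspaces. A scattered subspace of the largest possible dimension is called \emph{maximum}.

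\begin{result}[\cite{BL}]
\label{bound}
A scattered $\F_q$-subspace of $V(r,q^n)$ has dimension at most $rn/2$.
\end{result}

For $r\geq 2$ and $rn$ even the bound is attained, by \cite{BBL,BGMP,BL,CMPZ}. For $rn$ odd one asks whether $\lfloor rn/2\rfloor$ is attained. This is easy in $V(3,q^3)$, and the next case is $V(3,q^5)$. Scattered subspaces of dimension $7$ in this space are also of interest in coding theory, since they give minimal rank-metric codes of dimension $3$ and shortest possible length, cf.\ \cite{ABNR}. The first examples are due to Bartoli, Csajb\'ok, Marino and Trombetti.

\begin{result}[{\cite[Theorem 5.1]{BCMT}}]
\label{old}
Let $q=p^{15h+s}$ with $h\geq 0$, where either $p\in\{2,3\}$ and $\gcd(s,15)=1$, or $p=5$ and $s=1$. Then $V(3,q^5)$ has a scattered $\F_q$-subspace of dimension $7$.
\end{result}

Their subspace is obtained by adding a vector to a two-dimensional $\F_{q^3}$-subspace of $\F_{q^{15}}$. By means of $q$-subresultants they reduce the scattered property to the non-vanishing of a $10\times 10$ determinant. This is then checked by elimination in MAGMA, separately for each of seventeen pairs $(p,s)$.

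Later Lia, Longobardi, Marino and Trombetti \cite{LLMT} studied the subspaces
\[\{(x,x^\sigma+a,x^{\sigma^2}+b) : x\in\F_{q^n},\ a,b\in\F_q\},\]
where $\sigma$ generates the Galois group of $\F_{q^n}$ over $\F_q$. They gave sufficient conditions for these to be scattered, the main one concerning the roots of an auxiliary polynomial. For $n=5$ they obtained maximum scattered subspaces when $q\equiv 2,3\pmod 5$. These values include no square and no power of $5$, so they cover only a part of Result \ref{old}.

\medskip

The aim of this note is to give an elementary proof of Result \ref{old} which removes all the conditions on $q$. We do not know of an earlier proof for every $q$. Our argument uses no computer and no $q$-polynomials, and it does not depend on the characteristic. Apart from linear algebra, it rests on the fact that an element of degree five is not a root of a non-zero polynomial of degree at most four.

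Some of the ingredients have appeared before. The use of subspaces which are linear over an auxiliary field goes back to Ball, Blokhuis and Lavrauw \cite{BBL}. It is the starting point of \cite{BCMT} and of the recent probabilistic method of Giannoni and Neri \cite{GN}. Our auxiliary field is $\F_{q^2}$. Bartoli, Ghiandoni, Giannoni, Marino and Neri \cite{BGGMN} construct $2$-scattered subspaces of $V(r,q^6)$, and they too reach a contradiction by finding an equation of small degree for an element of degree at least five. Subspaces with a basis in geometric progression, such as $L$ and $M$ below, are familiar from the linear analogue of Vosper's theorem of Bachoc, Serra and Z\'emor \cite{BSZ}. No result of these papers is used in our construction.

\medskip

In Section \ref{Sec:2} we define two $\F_{q^2}$-subspaces of $\F_{q^{10}}$ and show that none of their non-zero multiples is fixed by $x\mapsto x^{q^5}$. In Section \ref{Sec:3} we use them to construct a scattered subspace of dimension $7$ in $V(3,q^5)$, and then pass to $V(r,q^5)$ by direct sums.

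\section{Two $\F_{q^2}$-subspaces of $\F_{q^{10}}$}
\label{Sec:2}

From now on $q$ is an arbitrary prime power. Recall that $\F_{q^2}\cap\F_{q^5}=\F_q$ and that every element of $\F_{q^{10}}\setminus\F_{q^2}$ has degree five over $\F_{q^2}$. For $x\in\F_{q^{10}}$ put $\bar x=x^{q^5}$. This is an automorphism of order two with fixed field $\F_{q^5}$, and it acts on $\F_{q^2}$ as $x\mapsto x^q$. Hence it maps each $\F_{q^2}$-subspace $S$ of $\F_{q^{10}}$ to an $\F_{q^2}$-subspace $\bar S$. We call $S$ \emph{self-conjugate} if $\bar S=S$.

Take any $\alpha\in\F_{q^5}\setminus\F_q$ and any $\omega\in\F_{q^2}\setminus\F_q$, and put
\[\theta=\alpha^2+\omega\alpha,\qquad L=\la 1,\theta\ra_{\F_{q^2}},\qquad M=\la 1,\theta,\theta^2\ra_{\F_{q^2}}.\]

\begin{proposition}
\label{indep}
The elements $1,\theta,\bar\theta,\theta\bar\theta$ are linearly independent over $\F_{q^2}$.
\end{proposition}
\begin{proof}
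We have $\bar\theta=\alpha^2+\omega^q\alpha$ and $\omega^q\neq\omega$. So $1$, $\theta-\bar\theta$, $\theta$, $\theta\bar\theta$ are the values at $\alpha$ of polynomials over $\F_{q^2}$ of degrees $0,1,2,4$. They are independent because $\alpha$ has degree five over $\F_{q^2}$.
\end{proof}

In particular $\theta\notin\F_{q^2}$. Thus $\theta$ has degree five over $\F_{q^2}$, and $L$ and $M$ have dimensions $2$ and $3$.

\begin{proposition}
\label{noself}
If $\kappa\in\F_{q^{10}}^*$, then neither $\kappa L$ nor $\kappa M$ is self-conjugate.
\end{proposition}
\begin{proof}
The products of two elements of $\kappa L$ span $\kappa^2M$, so if $\kappa L$ is self-conjugate then so is $\kappa^2M$. Hence it is enough to consider the multiples of $M$.

Suppose that $\kappa M$ is self-conjugate. Then there are non-zero polynomials $p_0,p_1,p_2$ in $\F_{q^2}[X]$ of degree at most two such that
\[\bar\kappa\,\bar\theta^{\,i}=\kappa\, p_i(\theta),\qquad i=0,1,2.\]
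The polynomial $p_0p_2-p_1^2$ has degree at most four and vanishes at $\theta$, so it is zero. Write $p_1/p_0=m/\ell$ with $m,\ell\in\F_{q^2}[X]$ coprime. Then $\ell^2p_2=m^2p_0$, so $\ell^2\mid p_0$ and $m^2\mid p_2$. Therefore $\ell$ and $m$ have degree at most one. Since $\bar\theta=p_1(\theta)/p_0(\theta)$, we get $\ell(\theta)\bar\theta=m(\theta)$. As $\ell\neq 0$, this is a non-trivial linear relation among $1,\theta,\bar\theta,\theta\bar\theta$, contrary to Proposition \ref{indep}.
\end{proof}

\section{Maximum scattered subspaces of $V(r,q^5)$}
\label{Sec:3}

We represent $V(3,q^5)$ as $\F_{q^{10}}\times\F_{q^5}$, with $\F_{q^5}$ acting by multiplication on both components. With $\theta$ as in Section \ref{Sec:2}, define
\begin{equation}
\label{defU}
U=\big\{\big(a+b\theta+c\theta^2,\ t+c\theta+\bar c\bar\theta\big) : a,b,c\in\F_{q^2},\ t\in\F_q\big\}.
\end{equation}
The second component is fixed by $x\mapsto\bar x$, so it does lie in $\F_{q^5}$. We will show that two vectors of $U$ violating the scattered property give a self-conjugate multiple of $L$ or of $M$.

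\begin{theorem}
\label{main}
For every prime power $q$, the set $U$ in \eqref{defU} is a scattered $\F_q$-subspace of $V(3,q^5)$ of dimension $7$.
\end{theorem}
\begin{proof}
The vector in \eqref{defU} depends $\F_q$-linearly on $(a,b,c,t)$. Its first component determines $a,b,c$, and then its second component determines $t$. Hence $U$ is an $\F_q$-subspace of dimension $2+2+2+1=7$.

Suppose that ${\bf u}\in U\setminus\{{\bf 0}\}$ and $\lambda{\bf u}\in U$ for some $\lambda\in\F_{q^5}\setminus\F_q$. Let $(a,b,c,t)$ and $(a',b',c',t')$ be the parameters of ${\bf u}$ and $\lambda{\bf u}$, so that their first components are
\[g=a+b\theta+c\theta^2\qquad\mbox{and}\qquad \lambda g=a'+b'\theta+c'\theta^2.\]
If $g=0$, then ${\bf u}=(0,t)$ and $\lambda{\bf u}=(0,t')$, which gives $\lambda\in\F_q$. So $g\neq 0$. Put
\[\rho=c'-\lambda c\qquad\mbox{and}\qquad N=\la 1,\lambda,\rho\theta\ra_{\F_{q^2}}.\]

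Comparing the second components and using $\bar\lambda=\lambda$, we find
\[\rho\theta+\overline{\rho\theta}=\lambda t-t'\in\la 1,\lambda\ra_{\F_{q^2}}.\]
Hence $N$ is self-conjugate.

In $\rho g=c'g-c\lambda g$ the terms in $\theta^2$ cancel, so $\rho g\in L$. Thus $g$, $\lambda g$ and $\rho\theta g$ all lie in $M$. Also, $N$ contains $\rho=c'-\lambda c$ and $\rho\theta$. This shows that
\[\rho L\subseteq N\subseteq g^{-1}M.\]
If $\rho\neq 0$, then the outer spaces have dimensions $2$ and $3$ over $\F_{q^2}$, so $N=\rho L$ or $N=g^{-1}M$. If $\rho=0$, then $c=c'=0$ because $\lambda\notin\F_{q^2}$. In this case $g$ and $\lambda g$ are independent elements of $L$, so $N=\la 1,\lambda\ra_{\F_{q^2}}=g^{-1}L$. In both cases we have a contradiction with Proposition \ref{noself}.
\end{proof}

Result \ref{old} is a special case of Theorem \ref{main}. The usual direct sum construction now settles every dimension $r\geq 2$.

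\begin{corollary}
For every prime power $q$ and every $r\geq 2$, the maximum scattered subspaces of $V(r,q^5)$ have dimension $\lfloor 5r/2\rfloor$.
\end{corollary}
\begin{proof}
The upper bound is Result \ref{bound}. The $5$-dimensional subspace $W=\{(x,x^q) : x\in\F_{q^5}\}$ of $\F_{q^5}^2$ is scattered, since $(\lambda x)^q=\lambda x^q$ with $x\neq 0$ gives $\lambda\in\F_q$. If $U_i$ is scattered in $V_i$ for $i=1,2$, then $U_1\oplus U_2$ is scattered in $V_1\oplus V_2$, as one sees by looking at a non-zero component of a vector. For $r$ even take the direct sum of $r/2$ copies of $W$. For $r$ odd take the direct sum of $U$ and $(r-3)/2$ copies of $W$.
\end{proof}

\begin{remark}
In \cite[Section 5]{BCMT} the maximum dimension of an evasive subspace of $V(3,q^n)$, $n\leq 5$, was left open for general $q$ in two cases, which were shown there to be dual to each other. One is the case settled by Theorem \ref{main}. The other asks for an $8$-dimensional $\F_q$-subspace of $V(3,q^5)$ meeting each two-dimensional $\F_{q^5}$-subspace in dimension at most $4$. The dual of $U$ is therefore such a subspace, for every $q$.
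\end{remark}

\begin{thebibliography}{99}

\bibitem{ABNR}
G.~N.~Alfarano, M.~Borello, A.~Neri and A.~Ravagnani,
Linear cutting blocking sets and minimal codes in the rank metric,
\emph{J. Combin. Theory Ser. A} 192 (2022), 105658.

\bibitem{BSZ}
C.~Bachoc, O.~Serra and G.~Z\'emor,
An analogue of Vosper's theorem for extension fields,
\emph{Math. Proc. Cambridge Philos. Soc.} 163 (2017), 423--452.

\bibitem{BBL}
S.~Ball, A.~Blokhuis and M.~Lavrauw,
Linear $(q+1)$-fold blocking sets in $\mathrm{PG}(2,q^4)$,
\emph{Finite Fields Appl.} 6 (2000), 294--301.

\bibitem{BCMT}
D.~Bartoli, B.~Csajb\'ok, G.~Marino and R.~Trombetti,
Evasive subspaces,
\emph{J. Combin. Des.} 29 (2021), 533--551; arXiv:2005.08401.

\bibitem{BGGMN}
D.~Bartoli, F.~Ghiandoni, A.~Giannoni, G.~Marino and A.~Neri,
Maximum $2$-scattered subspaces of $V(r,q^6)$ for every $r\geq 3$,
arXiv:2610.08237.

\bibitem{BGMP}
D.~Bartoli, M.~Giulietti, G.~Marino and O.~Polverino,
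Maximum scattered linear sets and complete caps in Galois spaces,
\emph{Combinatorica} 38 (2018), 255--278.

\bibitem{BL}
A.~Blokhuis and M.~Lavrauw,
Scattered spaces with respect to a spread in $\mathrm{PG}(n,q)$,
\emph{Geom. Dedicata} 81 (2000), 231--243.

\bibitem{CMPZ}
B.~Csajb\'ok, G.~Marino, O.~Polverino and F.~Zullo,
Maximum scattered linear sets and MRD-codes,
\emph{J. Algebraic Combin.} 46 (2017), 517--531.

\bibitem{GN}
A.~Giannoni and A.~Neri,
A probabilistic construction of maximum $h$-scattered subspaces,
arXiv:2610.32737.

\bibitem{LLMT}
S.~Lia, G.~Longobardi, G.~Marino and R.~Trombetti,
Short rank-metric codes and scattered subspaces,
\emph{SIAM J. Discrete Math.} 38 (2024), 2578--2598; arXiv:2306.01315.

\end{thebibliography}

\end{document}
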